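\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
{\large\bf Two-layer interfacial flows beyond first order in the inertia parameter:\\ \medskip
completeness and rigidity of the conservation laws}\\ \bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent
The conservation laws of long interfacial waves under a rigid lid are studied for all values $0<r<1$ of the inertia parameter. Camassa, Falqui and Ortenzi proved that the polynomial conserved densities of the Boussinesq limit $r=0$ have polynomial deformations at first order in $r$. These deformations are shown to be truncations of exact commuting integrals, of the type later found by Makridin and Pavlov. The integrals of this type are then proved to be complete: they approximate every smooth conserved density on the whole hyperbolicity region. By contrast, the algebraic structure of the Boussinesq limit is shown to collapse. Exactly six independent densities have a polynomial, or even a smooth, deformation at second order. For each $0<r<1$, exactly seven independent densities are polynomials in algebraic functions and their logarithms, and five of these are algebraic. Finally, the system has no second nondegenerate Hamiltonian structure of hydrodynamic type, whether local or of constant curvature.

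\section{Introduction}
Long waves on the interface between two homogeneous fluids, confined by rigid horizontal walls, obey at leading order a pair of quasilinear equations \cite{Lo56,Ov79,CC99}. After scaling, the only parameter is
$r=(\rho_2-\rho_1)/(\rho_2+\rho_1)$, where $\rho_1\le\rho_2$ are the two densities. In the Boussinesq limit $r=0$ the equations can be mapped to the shallow-water system \cite{Ov79,MTTRM04}. From it they inherit three local Hamiltonian structures and infinitely many explicit integrals. The behaviour for $r\ne0$ is different already at the level of nonlinear stability \cite{BM12}.

Camassa, Falqui and Ortenzi \cite{CFO} derived the equations by Hamiltonian reduction, and treated the case $r\neq0$ as a deformation of the Boussinesq limit. Their main integrability result \cite[Proposition 5.1]{CFO} is that every density in the polynomial Boussinesq family has a polynomial deformation at first order in $r$. They conjectured that the deformed integrals are in involution, and checked this up to index $28$. They also reported an unsuccessful search for a second Hamiltonian structure.

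The closest later work is that of Makridin and Pavlov \cite{MP21}. For Hamiltonian densities that are quadratic in one field, including the present one, they constructed two infinite series of exact conserved densities, polynomial in that field. For the two-layer system they computed these up to degree three, where a dilogarithm appears. They take the existence of two such series as their definition of complete solvability, and state as an expectation that the series yield the general solution.

These results suggest four questions.
\begin{enumerate}[i)]
\item Do the known exact densities generate all the others?
\item Can the polynomial deformations be continued beyond first order?
\item Which densities have a closed form like those of the Boussinesq limit?
\item Is the system bi-Hamiltonian for $r\ne0$?
\end{enumerate}

We answer them in this order. Sections~\ref{s-eq} and~\ref{s-bous} recall the equations and the Boussinesq limit, and introduce a M\"obius change of variable that puts all the dependence on $r$ into one coefficient. In Section~\ref{s-exact} we extend the first-order integrals of \cite{CFO} to exact ones and confirm the involution conjecture. This step is short, given \cite{MP21} and a standard commutativity argument \cite{Ts91,Du08}. We then prove that the densities of \cite{MP21} are complete on the entire hyperbolicity region, which establishes their expectation in the sense of $C^\infty$ approximation. In Section~\ref{s-second} we find all densities that have a regular deformation at second order. They form a six-dimensional space, so that first order is the best possible in the theorem of \cite{CFO} for every member of the polynomial family from the fourth on. Section~\ref{s-closed} classifies the densities in a class of functions that contains all three Boussinesq families of \cite{CFO}. Section~\ref{s-ham} rules out a second Hamiltonian structure of Dubrovin--Novikov or Mokhov--Ferapontov type. To our knowledge the completeness result and the results of Sections~\ref{s-second}--\ref{s-ham} are new. The longer proofs are given in the appendices.

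\section{The equations of motion and their conserved densities}\label{s-eq}
We use the non-dimensional variables of \cite{CFO}. The field $\xi\in(-1,1)$ is the difference of the layer thicknesses, so that $\xi=\pm1$ are the walls, and $\sigma$ is the momentum shear. The equations are
\begin{equation}\label{sys}
\begin{pmatrix}\xi\\ \sigma\end{pmatrix}_t=J\begin{pmatrix}H_\xi\\ H_\sigma\end{pmatrix},\qquad
J=-\begin{pmatrix}0&\partial_x\\ \partial_x&0\end{pmatrix},\qquad
H=\frac14\big(a(\xi)\sigma^2+\xi^2\big),
\end{equation}
where
\begin{equation}\label{adef}
a=\frac{1-\xi^2}{1-r\xi},\qquad a''=-\frac{2(1-r^2)}{(1-r\xi)^3},\qquad a'''=-\frac{6r(1-r^2)}{(1-r\xi)^4}.
\end{equation}
A function $F(\xi,\sigma)$ is a conserved density when $H_{\sigma\sigma}F_{\xi\xi}=H_{\xi\xi}F_{\sigma\sigma}$, that is,
\begin{equation}\label{dens}
F_{\xi\xi}=Q\,F_{\sigma\sigma},\qquad Q=\frac{1+\frac12a''\sigma^2}{a}.
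\end{equation}
Throughout, a \emph{density} is a solution of (\ref{dens}). Five densities are classical: $1$, $\xi$, $\sigma$, $\xi\sigma$ and $H$. Both (\ref{sys}) and (\ref{dens}) are hyperbolic in the region
\[
\Omega_r=\{|\xi|<1,\ |\sigma|<\Sigma(\xi)\},\qquad \Sigma(\xi)=\frac{(1-r\xi)^{3/2}}{\sqrt{1-r^2}},
\]
and $Q=(1-\sigma^2/\Sigma^2)/a$. A \emph{deformation of order $k$} of a Boussinesq density $F_0$ is an expression $F_0+rF_1+\dots+r^kF_k$ that satisfies (\ref{dens}) up to $O(r^{k+1})$.

\subsection{A normal form}
Set
\begin{equation}\label{mob}
z=\frac{\xi-r}{1-r\xi},\qquad F(\xi,\sigma)=(1-r\xi)\,G(z,\sigma).
\end{equation}
The map $\xi\mapsto z$ preserves $[-1,1]$. With $z'=(1-r^2)/(1-r\xi)^2$ we have
\[
1-z^2=(1-\xi^2)z',\qquad 1+rz=\frac{1-r^2}{1-r\xi},\qquad F_{\xi\xi}=(1-r\xi)(z')^2G_{zz}.
\]
Hence (\ref{dens}) becomes
\begin{equation}\label{nf}
(1-z^2)G_{zz}+\sigma^2G_{\sigma\sigma}=W G_{\sigma\sigma},\qquad W=\frac{(1-r^2)^2}{(1+rz)^3}.
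\end{equation}
The span of $1,\xi,\sigma,\xi\sigma$ corresponds to the span of $1,z,\sigma,z\sigma$. A series $G=\sum_\nu g_\nu(z)\sigma^\nu$ solves (\ref{nf}) exactly when
\begin{equation}\label{chain}
L_\nu g_\nu=\la_{\nu+2}W g_{\nu+2},\qquad L_\nu=(1-z^2)\frac{\dd^2}{\dd z^2}+\la_\nu,\qquad \la_\nu=\nu(\nu-1).
\end{equation}
Note that $L_\nu=L_{1-\nu}$.

\section{The Boussinesq limit}\label{s-bous}
Three infinite families of densities for $r=0$ are listed in \cite{CFO}. The polynomial family consists of the coefficients $F_{0,n}$ of $\la^{1-n}$, $n\geq1$, in the expansion at $\la=\infty$ of
\begin{equation}\label{gen}
-\tfrac14\sqrt{\la^2-4\xi\sigma\la+4(\xi^2+\sigma^2-1)}.
\end{equation}
It begins with
\[
F_{0,1}=\tfrac12\xi\sigma,\qquad F_{0,2}=\tfrac12(1-\xi^2)(1-\sigma^2),\qquad F_{0,3}=\xi\sigma(1-\xi^2)(1-\sigma^2).
\]
Expanding (\ref{gen}) at $\la=0$ gives an algebraic family. The third family, of Toda type, is polynomial in $\xi$, $\sigma$ and $\log\big((1-\xi^2)(1-\sigma^2)\big)$.

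We shall need some classical facts about the operators $L_n$. Let $P_n$ be the Legendre polynomials, and for $n\ge2$ put
\[
C_n(z)=\int_{-1}^zP_{n-1}(s)\,\dd s=-\frac{1-z^2}{\la_n}P_{n-1}'(z).
\]
Then $L_nC_n=0$. The polynomial $C_n$ has degree $n$, vanishes at $\pm1$, and has all its zeros in $[-1,1]$. A second solution, obtained from the Legendre function of the second kind, has the form
\begin{equation}\label{Dn}
D_n=C_n\log\frac{1+z}{1-z}+\text{polynomial}.
\end{equation}
The three-term recurrence is
\begin{equation}\label{rec}
zC_n=\alpha_nC_{n+1}+\beta_nC_{n-1},\qquad \alpha_n=\frac{n+1}{2n-1},\quad \beta_n=\frac{n-2}{2n-1}.
\end{equation}
Write $\langle f,g\rangle=\int_{-1}^1fg\,\dd z/(1-z^2)$. Two integrations by parts give
\begin{equation}\label{parts}
\langle(1-z^2)f'',C_n\rangle=-\la_n\langle f,C_n\rangle\qquad\text{if } f\in C^\infty[-1,1],\ f(\pm1)=0.
\end{equation}
In particular the $C_n$ are mutually orthogonal. Finally, $\sqrt{1-2\xi s+s^2}=1-\xi s-\sum_{n\ge2}C_n(\xi)s^n$. Hence, for $n\ge2$, the density $F_{0,n}$ has degree exactly $n$ in $\sigma$, with leading coefficient $2^{n-2}C_n(\xi)$.

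\begin{lemma}\label{leg}
Let $n\ge2$, let $h$ be a polynomial of degree at most $n$, and let $f\in C^\infty[-1,1]$ solve $L_nf=h$. Then $\deg h<n$, and $f$ is a polynomial of degree at most $n$. If $h=0$, then $f$ is a multiple of $C_n$.
\end{lemma}
\pf Put $\ell_j(f)=\int_{-1}^1f'P_{j-1}\,\dd z$. The Legendre operator is symmetric, so $\ell_j(h)=(\la_n-\la_j)\ell_j(f)$. The case $j=n$ gives $\deg h<n$. The cases $j>n$ give $\ell_j(f)=0$, so $f$ is a polynomial of degree at most $n$. The last assertion holds because $L_n$ is injective on polynomials of degree less than $n$. \epf

\section{Exact non-Boussinesq deformations}\label{s-exact}
\subsection{Deformation and involution}
Following \cite{MP21}, substitute $F=\sum_{j=0}^nf_j(\xi)\sigma^j$ in (\ref{dens}). This gives the triangular linear system
\begin{equation}\label{ode}
f_j''+\frac{\la_j(1-r^2)}{(1-\xi^2)(1-r\xi)^2}\,f_j=\la_{j+2}\,\frac{1-r\xi}{1-\xi^2}\,f_{j+2},\qquad 0\le j\le n,
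\end{equation}
with $f_{n+1}=f_{n+2}=0$. It is solved by quadratures, since the homogeneous solutions are $(1-r\xi)C_j(z)$ and $(1-r\xi)D_j(z)$ for $j\ge2$, and $1,\xi$ for $j=0,1$.

Let $\mathcal P_r$ be the space of all densities on $|\xi|<1$ that are polynomial in $\sigma$. For any $\xi_0\in(-1,1)$, an element of $\mathcal P_r$ is determined by the two polynomials $F(\xi_0,\cdot)$ and $F_\xi(\xi_0,\cdot)$, and these can be chosen freely.

The Poisson bracket of two densities is
\[
\{F,\tilde F\}=-\int\big(F_\xi(\tilde F_\sigma)_x+F_\sigma(\tilde F_\xi)_x\big)\,\dd x.
\]
The fields are assumed to be periodic, or to tend rapidly to one constant state at both ends of the channel.

\begin{prop}\label{p-exact}
Every polynomial deformation of order $k$ is the Taylor polynomial of order $k$ in $r$ of an exact density $F(\xi,\sigma;r)$, which is polynomial in $\sigma$ and holomorphic for $|\xi|<1$, $|r|<1$. Any two elements of $\mathcal P_r$ are in involution. In particular, the deformations $F_{0,n}+rF_{1,n}$ of \cite{CFO} are truncations of exact commuting integrals, and they commute up to $O(r^2)$ for all indices.
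\end{prop}
\pf Let $F$ be the solution of (\ref{ode}) that has the same Cauchy data at $\xi=0$ as the given deformation. The coefficients of (\ref{ode}) are holomorphic in the bidisc $|\xi|<1$, $|r|<1$, and therefore so is $F$. The difference between $F$ and the deformation solves (\ref{ode}) with zero data and with a holomorphic forcing term divisible by $r^{k+1}$. Hence the difference is divisible by $r^{k+1}$.

The involution follows from the standard argument (see \cite{Ts91}, or \cite[\S2]{Du08}). For two densities,
\[
\dd\big(F_\xi\,\dd\tilde F_\sigma+F_\sigma\,\dd\tilde F_\xi\big)
=\big(F_{\xi\xi}\tilde F_{\sigma\sigma}-F_{\sigma\sigma}\tilde F_{\xi\xi}\big)\,\dd\xi\wedge\dd\sigma=0
\]
by (\ref{dens}). The strip $|\xi|<1$ is convex, so the integrand of the bracket is a total derivative. Expanding in $r$ gives the last assertion. \epf

\begin{rem}
The other two Boussinesq families also have exact deformations, at least locally. Put $\xi=\sin\alpha$ and $\sigma=\sin\beta$. For $r=0$ the characteristics of (\ref{dens}) are the lines $\alpha\pm\beta=\mathrm{const}$. The disc $\xi^2+\sigma^2<1$ is exhausted by the compact sets $|\beta|+(1+\epsilon)|\alpha|\le\pi/2-\epsilon$. For small $r$, each of these sets lies in the domain of determinacy of its section $\xi=0$. Solving the linear Cauchy problem there deforms any density that is smooth in the disc, with smooth dependence on $r$.
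\end{rem}

\subsection{Completeness}
For $r>0$ the sonic curves $\sigma=\pm\Sigma(\xi)$ are strictly monotone, while the characteristic slopes $\pm\sqrt Q$ vanish on them. As a result, the whole hyperbolicity region is determined by data near the wall $\xi=-1$. This leads to a global approximation property.

\begin{prop}\label{p-complete}
Let $0<r<1$. Every smooth density on $\Omega_r$ is the limit of a sequence in $\mathcal P_r$, uniformly on compact subsets of $\Omega_r$ together with all derivatives.
\end{prop}
\pf For small $\delta,\epsilon>0$ put
\[
\varsigma(\xi)=\sqrt{1-\epsilon}\;\Sigma(\xi),\qquad T=\{|\xi|\le1-\delta,\ |\sigma|\le\varsigma(\xi)\}.
\]
On the curves $\sigma=\pm\varsigma$ we have $Q=\epsilon/a$. On the interval $|\xi|\le1-\delta$, both $a$ and $-\Sigma'$ have positive lower bounds. So, once $\delta$ is fixed, every sufficiently small $\epsilon$ satisfies
\begin{equation}\label{space}
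\varsigma'(\xi)\le-\sqrt{Q(\xi,\pm\varsigma(\xi))},\qquad |\xi|\le1-\delta.
\end{equation}
The compact sets $T$ with this property exhaust $\Omega_r$.

Let $U$ be a smooth density on $T$. Put $e=U^2+U_\xi^2+QU_\sigma^2$ and $\mathcal E(\xi)=\int_{-\varsigma}^{\varsigma}e\,\dd\sigma$. Then
\[
\mathcal E'=\int_{-\varsigma}^{\varsigma}\big(2UU_\xi-2Q_\sigma U_\sigma U_\xi+Q_\xi U_\sigma^2\big)\dd\sigma
+\sum_\pm\big(\varsigma'e\pm2QU_\xi U_\sigma\big)\Big|_{\sigma=\pm\varsigma}.
\]
Since $|2QU_\xi U_\sigma|\le\sqrt Q\,e$, the boundary terms are non-positive by (\ref{space}). Since $Q$ has a positive lower bound on $T$, we get $\mathcal E'\le \mathrm{const}\cdot\mathcal E$. The same estimate holds for the sum of the energies of $U,\partial_\sigma U,\dots,\partial_\sigma^jU$, and higher $\xi$-derivatives are recovered from (\ref{dens}). By the Gronwall and Sobolev inequalities, each norm $\|U\|_{C^k(T)}$ is bounded by a multiple of some $C^{k'}$ norm of $(U,U_\xi)$ on the segment $T\cap\{\xi=-1+\delta\}$.

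Now let $F$ be a smooth density on $\Omega_r$. By the Weierstrass theorem, its Cauchy data on that segment can be approximated in $C^{k'}$ by polynomials in $\sigma$. These polynomials are the data of an element of $\mathcal P_r$, which by the estimate approximates $F$ in $C^k(T)$. A diagonal argument over $T$ and $k$ completes the proof. \epf

\section{The $r$-expansion at second order}\label{s-second}
We next ask when the higher Taylor coefficients of a deformation can be polynomials, as the first one is in \cite{CFO}. This is possible for the five classical densities; note that $F_{0,2}=\frac12-2H|_{r=0}$. It is also possible for
\begin{equation}\label{Ndef}
N=\frac{(\xi-r)(1-\xi^2)}{(1-r\xi)^2}\,\sigma^3+6\sigma\int_0^\xi(\xi-s)\frac{s-r}{1-rs}\,\dd s .
\end{equation}
Indeed, the coefficient of $\sigma^3$ is a multiple of $(1-r\xi)C_3(z)$, and the coefficient of $\sigma$ then solves (\ref{ode}) with $j=1$. So $N$ is an exact density. Its Taylor coefficients in $r$ are polynomials, and $F_{0,3}=\xi\sigma-N|_{r=0}$. There are no further examples, even if the coefficients are only required to be smooth on the closed square $S=[-1,1]^2$.

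\begin{prop}\label{p-second}
A Boussinesq density $F_0\in C^\infty(S)$ has a deformation of order two with coefficients in $C^\infty(S)$ if and only if
\[
F_0\in\mathrm{span}\{1,\ \xi,\ \sigma,\ \xi\sigma,\ F_{0,2},\ F_{0,3}\}.
\]
In that case it has polynomial deformations of every order. In particular, no $F_{0,n}$ with $n\ge4$ has a polynomial deformation of order two, whatever first-order term is chosen.
\end{prop}
\pf Sufficiency has just been shown. Necessity is proved in Appendix~\ref{a-second}. The last assertion follows because $F_{0,n}$ has degree $n$ in $\sigma$. \epf

Thus, for $n\ge4$, the $r^2$ coefficient of the exact density in Proposition~\ref{p-exact} is singular at one of the walls at least. The same obstruction is present at every finite value of $r$.

\begin{prop}\label{p-walls}
Let $0<r<1$. The elements of $\mathcal P_r$ whose coefficients are smooth on $[-1,1]$ are the linear combinations of $1$, $\xi$, $\sigma$, $\xi\sigma$, $H$ and $N$.
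\end{prop}
\pf Let $G$ correspond to such a density, and let $g_n\sigma^n$ be its leading term. Suppose that $n\ge4$. By (\ref{chain}) and Lemma~\ref{leg}, we may normalize $g_n=C_n$. The equation $L_{n-2}g_{n-2}=\la_nWC_n$ forces $g_{n-2}(\pm1)=0$. Then (\ref{parts}) gives $\langle WC_n,C_{n-2}\rangle=0$. On the other hand,
\[
\langle WC_n,C_{n-2}\rangle=(1-r^2)^2\sum_{k\ge0}\binom{k+2}{2}(-r)^k\langle z^kC_n,C_{n-2}\rangle .
\]
The terms with odd $k$ vanish by parity. By (\ref{rec}) and orthogonality, the terms with even $k$ are non-negative, and the term $k=2$ is positive. This is a contradiction, so $n\le3$.

The leading coefficient is therefore a multiple of $C_3$ or $C_2$ if $n=3$ or $2$, and is affine if $n\le1$. In each case we can lower the degree by subtracting a combination of the six densities. \epf

\section{Conserved densities in closed form}\label{s-closed}
We now drop the assumptions of regularity at the walls and of polynomial dependence on $\sigma$. Call a germ of analytic function \emph{logarithmic} if it is a polynomial in finitely many algebraic functions of $(\xi,\sigma)$ and in logarithms of such functions. All three Boussinesq families are logarithmic.

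The density $N$ is logarithmic, because its coefficient of $\sigma$ equals
\[
-\frac{3\xi^2}{r}+\frac{6(1-r^2)}{r^3}\big[(1-r\xi)\log(1-r\xi)+r\xi\big].
\]
One more example comes from the second solution of (\ref{ode}) with $j=2$. The function
\[
I(\xi)=\frac{(1-r)^2}{4(1-\xi)}-\frac{(1+r)^2}{4(1+\xi)}+\frac{1-r^2}{4}\log\frac{1+\xi}{1-\xi}
\]
satisfies $I'=a^{-2}$, and hence
\[
M=a(\xi)I(\xi)\,\sigma^2+2\int_0^\xi(\xi-s)I(s)\,\dd s
\]
is a logarithmic density. Up to normalization and classical densities, $M$ and $N$ both appear in \cite{MP21}. It turns out that the list ends here.

\begin{prop}\label{p-closed}
Let $0<r<1$. The logarithmic densities form the seven-dimensional space
\[
\mathcal V=\mathrm{span}\{1,\ \xi,\ \sigma,\ \xi\sigma,\ H,\ M,\ N\}.
\]
The algebraic densities, and in particular the rational ones, are the linear combinations of the five classical densities.
\end{prop}
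\pf The first assertion is proved in Appendix~\ref{a-closed}. The second follows from it, since the coefficient of $\sigma^2$ in $M$ and the coefficient of $\sigma$ in $N$ are transcendental. \epf

Together with Proposition~\ref{p-complete}, this shows that the complete family $\mathcal P_r$ meets the logarithmic class in only seven dimensions.

\section{Uniqueness of the Hamiltonian structure}\label{s-ham}
Write $u=(\xi,\sigma)$. Let $g$ be a smooth nondegenerate metric of constant curvature $\mathcal K$, with Christoffel symbols $\Gamma^j_{kl}$. It defines the Hamiltonian operator
\begin{equation}\label{MFop}
\Pi^{ij}=g^{ij}\partial_x-g^{ik}\Gamma^j_{kl}u^l_x+\mathcal K\,u^i_x\partial_x^{-1}u^j_x .
\end{equation}
This is a local Dubrovin--Novikov operator \cite{DN83} when $\mathcal K=0$, and a Mokhov--Ferapontov operator \cite{MF90} otherwise. If a system $u^i_t=A^i_j(u)u^j_x$ is Hamiltonian with respect to $\Pi$, with a Hamiltonian density that depends on $u$ only, then Tsarev's conditions hold \cite{Ts91,MF90}:
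\begin{equation}\label{tsarev}
g_{ik}A^k_j=g_{jk}A^k_i,\qquad \nabla_iA^k_j=\nabla_jA^k_i .
\end{equation}
At $r=0$ the system (\ref{sys}) has three independent local structures of this kind \cite{CFO}, inherited from the shallow-water equations (see \cite{ON88}). Only $J$ survives.

\begin{prop}\label{p-ham}
Let $0<r<1$. Suppose that, on some nonempty connected open subset of $\Omega_r$, the system (\ref{sys}) is Hamiltonian with respect to an operator (\ref{MFop}). Then $\mathcal K=0$ and $\Pi$ is a constant multiple of $J$.
\end{prop}
\pf See Appendix~\ref{a-ham}. \epf

\begin{rem}
No compatibility between $\Pi$ and $J$ is assumed. The proof reduces the question to the linear system (\ref{E1})--(\ref{E2}), and the obstruction is the non-vanishing of $a'''$. By (\ref{adef}), it disappears exactly at $r=0$ and $r=1$, the two limits that reduce to shallow water. As a check, at $r=0$ the linear system has the solutions $E=(1-\xi^2)/(\xi\pm\sigma)^2$ with $K=0$. Their sum and difference are proportional to the $\xi\xi$-components of the two additional metrics computed in \cite{CFO}.
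\end{rem}

\section{Conclusions and discussion}
The first-order integrals of the non-Boussinesq two-layer system extend to exact commuting integrals, which are analytic in $r$ over the whole physical range. The densities that are polynomial in the shear are complete on the hyperbolicity region. In this sense integrability persists for every density ratio.

The features that make the Boussinesq limit explicit do not persist. Polynomial deformations stop at first order outside a six-dimensional space, the logarithmic densities are reduced to seven dimensions, and the additional Hamiltonian structures disappear. In particular, the integrals cannot be generated by a Lenard--Magri recursion between two operators of the form (\ref{MFop}).

Our results concern densities that depend on the fields but not on their derivatives. Proposition~\ref{p-closed} does not cover exponentials or iterated logarithms. Proposition~\ref{p-ham} does not cover degenerate operators, operators of higher order, or more general nonlocal terms. We also leave open whether the Riemann invariants can be expressed by quadratures for some $0<r<1$.

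\appendix
\section{Proof of Proposition \ref{p-second}}\label{a-second}
Let $F_0+rF_1+r^2F_2$ be a deformation with coefficients in $C^\infty(S)$. We proceed in three steps.

\paragraph{Step 1.} The change of variables (\ref{mob}) is smooth in $r$ and preserves $S$. It therefore gives functions $G_0=F_0$, $G_1$, $G_2$ in $C^\infty(S)$ such that $G_0+rG_1+r^2G_2$ solves (\ref{nf}) up to $O(r^3)$. Put $\mathcal D=(1-z^2)\partial_z^2-(1-\sigma^2)\partial_\sigma^2$. Since $W=1-3rz+(6z^2-2)r^2+O(r^3)$, we have
\begin{equation}\label{orders}
\mathcal D G_0=0,\qquad \mathcal D G_1=-3zG_{0,\sigma\sigma},\qquad
\mathcal D G_2=-3zG_{1,\sigma\sigma}+(6z^2-2)G_{0,\sigma\sigma}.
\end{equation}
At $z=\pm1$ these equations give, one after the other, $G_{i,\sigma\sigma}=0$ for $i=0,1,2$. Subtracting from each $G_i$ a combination of $1,z,\sigma,z\sigma$ does not affect (\ref{orders}). We may thus assume that $G_i(\pm1,\sigma)=0$.

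\paragraph{Step 2.} For $n\ge2$ put $\gamma^i_n(\sigma)=\langle G_i(\cdot,\sigma),C_n\rangle$. These functions are smooth on $[-1,1]$, because $C_n/(1-z^2)$ is a polynomial. Pair (\ref{orders}) with $C_n$, and use (\ref{rec}) and (\ref{parts}). With $L_n$ now acting in the variable $\sigma$, we obtain
\begin{align}
L_n\gamma^0_n&=0,\label{g0}\\
L_n\gamma^1_n&=3\big(\alpha_n\gamma^0_{n+1}+\beta_n\gamma^0_{n-1}\big)'',\label{g1}\\
L_n\gamma^2_n&=3\big(\alpha_n\gamma^1_{n+1}+\beta_n\gamma^1_{n-1}\big)''-6\alpha_n\alpha_{n+1}\big(\gamma^0_{n+2}\big)''+\cdots.\label{g2}
\end{align}
The dots stand for a linear combination of $(\gamma^0_n)''$ and $(\gamma^0_{n-2})''$. No index below $2$ occurs, because $\beta_2=0$.

\paragraph{Step 3.} We apply Lemma~\ref{leg} three times. By (\ref{g0}), $\gamma^0_n=c_nC_n(\sigma)$ for some constants $c_n$. The right-hand side of (\ref{g1}) is then a polynomial of degree at most $n-1$. So there is no obstruction at first order, and $\gamma^1_n$ is a polynomial of degree at most $n$.

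On the right-hand side of (\ref{g2}), every term now has degree at most $n-1$, except for $-6\alpha_n\alpha_{n+1}c_{n+2}C_{n+2}''$. This term has degree $n$ unless $c_{n+2}=0$. Hence $c_n=0$ for all $n\ge4$.

The functions $C_n/(1-z^2)$ span all polynomials, so the $\gamma_n^0$ determine $G_0$. Thus $G_0$ is a combination of $C_2(z)C_2(\sigma)$ and $C_3(z)C_3(\sigma)$, which are multiples of $F_{0,2}$ and $F_{0,3}$. \epf

\section{Proof of Proposition \ref{p-closed}}\label{a-closed}
The substitution (\ref{mob}) preserves logarithmic functions. We therefore work with (\ref{nf}), and write $\mathcal V$ also for the corresponding space of functions $G$. Put
\[
z_0=-1/r,\qquad w=z-z_0,\qquad \varepsilon=1-z_0^2<0 .
\]
Then $W=\kappa w^{-3}$ with a constant $\kappa\ne0$. The proof has five steps.

\paragraph{Step 1. Expansion at $\sigma=\infty$.}
A logarithmic solution $G$ continues analytically along every path that avoids a certain algebraic curve. Continue it to a region where $z$ lies in a small generic disc and $|\sigma|$ is large. The Newton--Puiseux expansions of the algebraic functions that enter $G$ give
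\begin{equation}\label{puiseux}
G=\sum_{j=0}^d(\log\sigma)^j\sum_\nu g_{j,\nu}(z)\,\sigma^\nu .
\end{equation}
The exponents $\nu$ are rational, have a common denominator, and are bounded above. The coefficients lie in a ring $\mathcal R=\Bbbk[\tau_1,\dots,\tau_p]$, where $\Bbbk$ is a finite extension of $\mathbb C(z)$ and the $\tau_i$ are logarithms of elements of $\Bbbk$.

We may take the $\tau_i$ to be linearly independent over $\mathbb C$ modulo $\Bbbk$, and to include
\[
\tau_+=\log(1+z),\qquad \tau_-=\log(1-z),\qquad \tau_0=\log w .
\]
Ostrowski's theorem \cite{Os46} states that primitives of elements of $\Bbbk$ that are linearly independent over $\mathbb C$ modulo $\Bbbk$ are algebraically independent over $\Bbbk$. Hence the derivations $\delta_i=\partial/\partial\tau_i$ are well defined on $\mathcal R$. They commute with each other and with $\dd/\dd z$. Acting on coefficients, they map formal solutions of the form (\ref{puiseux}) to formal solutions. So does differentiation with respect to the symbol $\log\sigma$.

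We shall show that every such formal solution belongs to $\mathcal V$. The proposition then follows by analytic continuation.

\paragraph{Step 2. Three facts about $L_\nu$.}
\begin{enumerate}[(a)]
\item If $\la_\nu\ne0$ and $L_\nu f=0$ has a nonzero solution in $\mathcal R$, then $\la_\nu=\la_n$ for an integer $n\ge2$.
\item If $n\ge2$, $f$ is algebraic and $L_nf\in\mathbb C[w,w^{-1}]$, then $f\in\mathbb C[w,w^{-1}]$.
\item For $m,n\ge2$, the equation $L_mf=WC_n$ has no solution in $\mathcal R$.
\end{enumerate}
Let $f$ be algebraic, with $L_\nu f\in\mathbb C[w,w^{-1}]$. Suppose that the Puiseux expansion of a branch of $f$ at $z=\pm1$ contains an exponent that is not a non-negative integer, and let $\mu$ be the least one. Then $L_\nu f$ contains a term in $(1\mp z)^{\mu-1}$ that cannot cancel, which is impossible. At finite points other than $\pm1$ and $z_0$ the equation is regular. So all branches of $f$ are holomorphic in $\mathbb C\setminus\{z_0\}$.

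If $L_\nu f=0$, the branches are holomorphic at $z_0$ too, and $f$ is a polynomial. When $f\ne0$, its degree $n$ satisfies $\la_n=\la_\nu$. Repeated use of the $\delta_i$ turns a nonzero solution in $\mathcal R$ into a nonzero algebraic one, and (a) follows.

In (b), two branches of $f$ differ by an algebraic solution of the homogeneous equation, that is, by a multiple of $C_n$. So $f$ differs from the mean of its branches by a polynomial. It is therefore rational, and $z_0$ is its only possible finite pole.

For (c), put $q=C_mC_n/(1-z^2)$. This polynomial has degree at least $2$, and all its zeros lie in $[-1,1]$. By Rolle's theorem the same is true of the zeros of $q''$, so $q''(z_0)\ne0$. If $L_mf=WC_n$, then $(C_mf'-C_m'f)'=\kappa qw^{-3}$, and hence
\[
C_mf'-C_m'f=\tfrac12\kappa q''(z_0)\,\tau_0+\text{rational function}.
\]
Both $\delta_0f$ and $\delta_+f$ solve the homogeneous equation, so they are combinations of $C_m$ and $D_m$. Applying $\delta_0$ to the last identity shows that $\delta_0f$ is not a multiple of $C_m$. By (\ref{Dn}), this gives $\delta_+\delta_0f\ne0$. But (\ref{Dn}) also gives $\delta_0\delta_+f=0$, a contradiction.

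\paragraph{Step 3. Solutions without $\log\sigma$.}
Let $G=\sum g_\nu\sigma^\nu$ be a nonzero formal solution with coefficients in $\mathcal R$, and let $\nu$ be its largest exponent. By (\ref{chain}),
\begin{equation}\label{top}
L_\nu g_\nu=0,\qquad L_{\nu-2}g_{\nu-2}=\la_\nu Wg_\nu .
\end{equation}
Suppose that $\nu\notin\{0,1,2,3\}$. By (a), either $\nu=n\ge4$, or $\nu=1-n$ with $n\ge2$. Accordingly $L_{\nu-2}=L_m$ with $m=n-2$ or $m=n+2$, and $m\ge2$ in both cases. The function $g_\nu$ is a combination of $C_n$ and $D_n$. After applying $\delta_+$ to (\ref{top}) if necessary, it is a nonzero multiple of $C_n$. This contradicts (c).

Suppose next that $\nu=3$, and write $g_3=c\,C_3+\tilde c\,D_3$. The second equation in (\ref{top}) reads $(1-z^2)g_1''=6Wg_3$. Applying $\delta_0$ shows that $\delta_0g_1$ is affine, so that $\delta_+\delta_0g_1=0$. Applying $\delta_+$ instead gives
\[
(\delta_+g_1)''=-3\tilde c\,zW=-3\tilde c\,\kappa\,(w^{-2}+z_0w^{-3}),
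\]
so that $\delta_0\delta_+g_1=3\tilde c\,\kappa$. Hence $\tilde c=0$, and $g_3$ is a multiple of the leading coefficient of $N$.

If $\nu=2$, then $g_2$ is a combination of the leading coefficients of $H$ and $M$. If $\nu$ is $0$ or $1$, then $g_\nu$ is affine. In every case we can lower the largest exponent by subtracting an element of $\mathcal V$. After at most four subtractions nothing is left, so $G\in\mathcal V$.

\paragraph{Step 4. Reduction of the terms with $\log\sigma$.}
Suppose that some formal solution has positive degree in $\log\sigma$. Differentiating with respect to $\log\sigma$, we may assume that it is $A\log\sigma+B$, where $A\ne0$ and neither $A$ nor $B$ contains $\log\sigma$. Then $A$ is a solution, and $A\in\mathcal V$ by Step~3. Applying suitable $\delta_i$, we may also assume that $A$ is algebraic. It is then a combination of the five classical densities, so that
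\[
A=A_0+A_1\sigma+A_2\sigma^2,\qquad A_1\in\mathrm{span}\{1,w\},\qquad A_0\in\mathrm{span}\{w^{-1},1,w\}.
\]
The functions $A_0$ and $A_1$ are not both zero, because $(1-z^2)A_0''=2WA_2$.

Each $\delta_iB=\delta_i(A\log\sigma+B)$ is a solution without $\log\sigma$, and so lies in $\mathcal V$. Hence the coefficients $B_\nu$ with $\nu<0$ are annihilated by every $\delta_i$, which means that they are algebraic. We have
\[
\partial_\sigma^2(A\log\sigma)=A_{\sigma\sigma}\log\sigma+3A_2+A_1\sigma^{-1}-A_0\sigma^{-2}.
\]
The coefficients of $\sigma^{-1},\sigma^{-3}$ and of $\sigma^{-2},\sigma^{-4}$ in (\ref{nf}) therefore give
\begin{align}
L_2B_{-1}&=WA_1,& L_4B_{-3}&=2WB_{-1},\label{odd}\\
L_3B_{-2}&=-WA_0,& L_5B_{-4}&=6WB_{-2}.\label{even}
\end{align}
By (b), these four coefficients are Laurent polynomials in $w$.

\paragraph{Step 5. The equations (\ref{odd}) and (\ref{even}) are not solvable.}
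We use the formula
\begin{equation}\label{mono}
L_mw^{-j}=j(j+1)\big(\varepsilon w^{-j-2}-2z_0w^{-j-1}\big)+\big(\la_m-j(j+1)\big)w^{-j}.
\end{equation}
It shows that $L_m$ acts separately on polar parts and on polynomial parts, and that it raises the order of a pole by two.

Suppose that $A_1\ne0$. The first equation in (\ref{odd}) forces $B_{-1}=uw^{-1}+c(1-z^2)$ with $u\ne0$. Write the polar part of $B_{-3}/(2\kappa)$ as $u_2w^{-2}+u_1w^{-1}$. Since $1-z^2=\varepsilon-2z_0w-w^2$, the second equation gives
\[
6\varepsilon u_2=u,\qquad -12z_0u_2+2\varepsilon u_1=c\varepsilon,\qquad 6u_2-4z_0u_1=-2z_0c,\qquad 10u_1=-c .
\]
Eliminating $c$, we find $\varepsilon u_1=z_0u_2$ and $u_2=4z_0u_1$, with $u_2\ne0$. Hence $\varepsilon=4z_0^2$, which contradicts $\varepsilon<0$.

Suppose that $A_0\ne0$. Then $WA_0$ is a nonzero combination of $w^{-4}$, $w^{-3}$ and $w^{-2}$. By (\ref{mono}), a term $w^{-1}$ in $B_{-2}$ would produce a term $4w^{-1}$ in $L_3B_{-2}$. So the first equation in (\ref{even}) forces $B_{-2}=uw^{-2}+c(z-z^3)$ with $u\ne0$. Write the polar part of $B_{-4}/(6\kappa)$ as $u_3w^{-3}+u_2w^{-2}+u_1w^{-1}$. Since
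$z-z^3=z_0\varepsilon+(1-3z_0^2)w-3z_0w^2-w^3$, the second equation gives
\begin{gather*}
12\varepsilon u_3=u,\qquad \varepsilon u_2=4z_0u_3,\qquad 8u_3-12z_0u_2+2\varepsilon u_1=cz_0\varepsilon,\\
14u_2-4z_0u_1=c(1-3z_0^2),\qquad 18u_1=-3z_0c .
\end{gather*}
In particular $u_2\ne0$. Eliminating $u_1$ and $u_3$, we find
\[
42u_2=c(3-11z_0^2),\qquad 3(1-7z_0^2)u_2=2cz_0^2\varepsilon .
\]
Hence $c\ne0$ and $(1-7z_0^2)(3-11z_0^2)=28z_0^2\varepsilon$. Since $z_0^2>1$, the left-hand side is positive and the right-hand side is negative.

Both cases are impossible, so $\log\sigma$ does not occur, and Step~3 completes the proof. \epf

\section{Proof of Proposition \ref{p-ham}}\label{a-ham}
The proof has four steps. It is enough to argue on small discs that cover a dense part of the given open set.

\paragraph{Step 1. A linear system.}
Put $\theta=\frac14\log Q$ and $\omega_\pm=e^{\theta}\dd\xi\pm e^{-\theta}\dd\sigma$. These forms are left eigenvectors of the matrix of (\ref{sys}). Locally we can write $\omega_\pm=h_\pm\dd R_\pm$, where $R_\pm$ are Riemann invariants; we abbreviate $\partial_\pm=\partial/\partial R_\pm$. The metric of $J$ is a constant multiple of $\omega_+^2-\omega_-^2=4\,\dd\xi\,\dd\sigma$.

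Let $v_\pm$ be the characteristic velocities. In Riemann invariants, (\ref{tsarev}) says that $g$ is diagonal and that
$\partial_\mp\log|g_{\pm\pm}|=2\,\partial_\mp v_\pm/(v_\mp-v_\pm)$.
The metric of $J$ satisfies the same conditions. Therefore
\[
g=\frac{\omega_+^2}{\phi_+(R_+)}-\frac{\omega_-^2}{\phi_-(R_-)}
\]
for two functions $\phi_\pm$ of one variable. Put $\Delta=\phi_+-\phi_-$. If $\Delta=0$, then $\phi_+$ and $\phi_-$ are equal to the same constant, and the proposition holds. So we must show that $\Delta=0$.

From $\dd\omega_\pm=\dd\theta\wedge\omega_\mp$ we get $\partial_+h_-/h_+=-\partial_-\theta$ and $\partial_-h_+/h_-=-\partial_+\theta$. The Gauss formula for the curvature of a diagonal metric then gives
\begin{equation}\label{gauss}
\mathcal Kh_+h_-=\Delta\,\partial_+\partial_-\theta+\tfrac12\phi_+'\partial_-\theta-\tfrac12\phi_-'\partial_+\theta
=\tfrac12\big[\partial_+(\Delta\,\partial_-\theta)+\partial_-(\Delta\,\partial_+\theta)\big].
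\end{equation}
Define $*\omega_\pm=\pm\omega_\pm$, so that $*\dd\xi=Q^{-1/2}\dd\sigma$ and $*\dd\sigma=Q^{1/2}\dd\xi$. Since $\omega_+\wedge\omega_-=-2\,\dd\xi\wedge\dd\sigma$, equation (\ref{gauss}) and the identity $\partial_+\partial_-\Delta=0$ can be written as
\[
\dd(\Delta*\dd\theta)=4\mathcal K\,\dd\xi\wedge\dd\sigma,\qquad \dd*\dd\Delta=0 .
\]
Set $\Delta=Q^{1/2}E$ and $K=8\mathcal K$. The first equation, and the second after the first is used, become
\begin{align}
(EQ_\xi/Q)_\xi-(EQ_\sigma)_\sigma&=2K,\label{E1}\\
E_{\xi\xi}-(QE_\sigma)_\sigma&=-K.\label{E2}
\end{align}

\paragraph{Step 2. Continuation to the line $\sigma=0$.}
Put $Z=(E,E_\sigma,K)$ and $\mu=QQ_\sigma/Q_\xi$. Equation (\ref{E1}) expresses $E_\xi$ as $\mu E_\sigma$ plus a combination of $E$ and $K$ with rational coefficients. Differentiate this relation and substitute in (\ref{E2}). The result expresses $(\mu^2-Q)E_{\sigma\sigma}$ linearly in $Z$. On the line $\sigma=0$ we have $\mu=0$, $Q=1/a$ and $Q_\xi\not\equiv0$. Hence
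\begin{equation}\label{pfaff}
\dd Z=(X_1\,\dd\xi+X_2\,\dd\sigma)\,Z
\end{equation}
for rational matrices $X_1,X_2$, whose poles lie on an algebraic curve $\Gamma\subset\mathbb C^2$ that does not contain the line $\sigma=0$.

Near a point off $\Gamma$, a smooth solution $Z$ is obtained by integrating (\ref{pfaff}) along rays from that point. It is therefore analytic. The same radial integration extends it holomorphically to any complex ball that contains the point and avoids $\Gamma$, and the extension still satisfies (\ref{E1}), (\ref{E2}) and (\ref{pfaff}) by the identity theorem. Since $\mathbb C^2\setminus\Gamma$ is connected, we can continue $Z$ to a neighbourhood of a point $(\xi_*,0)\notin\Gamma$ with $a(\xi_*)$ and $a'(\xi_*)$ finite and nonzero. It suffices to prove that $Z(\xi_*,0)=0$.

\paragraph{Step 3. Expansion in $\sigma$.}
The function $Q$ is even in $\sigma$. So the even part of $E$ solves (\ref{E1})--(\ref{E2}), and the odd part solves the same system with $K=0$. We treat the two parts together, writing either one as
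\[
a\,\sigma^{m-2}\big(y(\xi)+Y(\xi)\sigma^2+\cdots\big),\qquad m=2\ \text{or}\ 3,
\]
with the convention that $K=0$ when $m=3$. We have
\[
Q_\xi/Q=-a'/a+\tfrac12a'''\sigma^2+O(\sigma^4),\qquad Q_\sigma=a''\sigma/a .
\]
Put $\Lambda f=a'f'+(m+2)a''f$. The coefficients of $\sigma^{m-2}$ and $\sigma^m$ in (\ref{E1}), and the coefficient of $\sigma^{m-2}$ in (\ref{E2}), give
\begin{align}
a'y'+ma''y&=-2K,\label{y1}\\
\Lambda Y&=\tfrac12(aa'''y)',\label{y2}\\
m(m-1)Y&=(ay)''-\tfrac12(m-1)(m-2)a''y+K.\label{y3}
\end{align}
The general solution of (\ref{y1}) is
\begin{equation}\label{ysol}
y=\frac{c-2Ka}{(a')^m},\qquad c=\mathrm{const}.
\end{equation}

\paragraph{Step 4. The obstruction.}
By (\ref{y1}), equation (\ref{y3}) becomes
\[
m(m-1)Y=ay''-\tfrac12m(m+1)a''y-3K.
\]
Equation (\ref{y1}) and its first two derivatives also give
\begin{align*}
\Lambda(ay'')&=(m+1)a''(2K+ma''y)-ma'a'''y-a\big[(2m+1)a'''y'+ma''''y\big],\\
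\Lambda(a''y)&=a'a'''y+2a''(a''y-K).
\end{align*}
Together with $\Lambda K=(m+2)a''K$, these yield
\[
m(m-1)\Lambda Y=(m^2-4)a''K-\tfrac12m(m+3)a'a'''y-a\big[(2m+1)a'''y'+ma''''y\big].
\]
The first term on the right vanishes, because $m=2$ or $K=0$. Comparing with (\ref{y2}) and dividing by $(m+1)/2$, we obtain
\[
(m+2)\,aa'''y'+m\,(2a'a'''+aa'''')\,y=0 .
\]
This says that $y^{m+2}(a^2a''')^m$ is constant.

By (\ref{ysol}), $y$ is a rational function. It is regular at $\xi=1$, since $a'(1)=-2/(1-r)\ne0$. As $a(1)=0$, the constant is zero. For $0<r<1$ we have $a'''\not\equiv0$ by (\ref{adef}), and hence $y=0$. By (\ref{y1}), $K=0$ as well.

Taking $m=2$ and $m=3$, we conclude that $K=0$ and $E(\xi,0)=E_\sigma(\xi,0)=0$. So $Z(\xi_*,0)=0$, and $Z$ vanishes identically by (\ref{pfaff}). Thus $\Delta=0$ and $\mathcal K=0$. \epf

\begin{thebibliography}{99}
\bibitem{BM12} A. Boonkasame, P. A. Milewski, The stability of large-amplitude shallow interfacial non-Boussinesq flows, \emph{Stud. Appl. Math.} {\bf 128} (2012), 40--58.
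\bibitem{CFO} R. Camassa, G. Falqui, G. Ortenzi, Two-layer interfacial flows beyond the Boussinesq approximation: a Hamiltonian approach, \emph{Nonlinearity} {\bf 30} (2017), 466. Statements and numbering refer to the December 2015 preprint, arXiv:1512.07498.
\bibitem{CC99} W. Choi, R. Camassa, Fully nonlinear internal waves in a two-fluid system, \emph{J. Fluid Mech.} {\bf 396} (1999), 1--36.
\bibitem{Du08} B. Dubrovin, On universality of critical behaviour in Hamiltonian PDEs, arXiv:0804.3790 (2008).
\bibitem{DN83} B. A. Dubrovin, S. P. Novikov, Hamiltonian formalism of one-dimensional systems of hydrodynamic type, and the Bogolyubov--Whitham averaging method, \emph{Dokl. Akad. Nauk SSSR} {\bf 270} (1983), 781--785.
\bibitem{Lo56} R. R. Long, Long waves in a two-fluid system, \emph{J. Meteorol.} {\bf 13} (1956), 70--74.
\bibitem{MP21} Z. V. Makridin, M. V. Pavlov, Complete integrability of a new class of Hamiltonian hydrodynamic type systems, arXiv:2112.10113 (2021).
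\bibitem{MTTRM04} P. Milewski, E. Tabak, C. Turner, R. Rosales, F. Menzaque, Nonlinear stability of two-layer flows, \emph{Commun. Math. Sci.} {\bf 2} (2004), 427--442.
\bibitem{MF90} O. I. Mokhov, E. V. Ferapontov, Non-local Hamiltonian operators of hydrodynamic type related to metrics of constant curvature, \emph{Russian Math. Surveys} {\bf 45}:3 (1990), 218--219.
\bibitem{ON88} P. J. Olver, Y. Nutku, Hamiltonian structures for systems of hyperbolic conservation laws, \emph{J. Math. Phys.} {\bf 29} (1988), 1610--1619.
\bibitem{Os46} A. Ostrowski, Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies, \emph{Acta Math.} {\bf 78} (1946), 315--318.
\bibitem{Ov79} L. V. Ovsyannikov, Two-layer ``shallow water'' model, \emph{J. Appl. Mech. Tech. Phys.} {\bf 20} (1979), 127--135.
\bibitem{Ts91} S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, \emph{Math. USSR-Izv.} {\bf 37} (1991), 397--419.
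\end{thebibliography}
\end{document}
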